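# Mod-$p$ Galois representations not arising from abelian varieties: full image and failure of the Hasse principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chidambaram constructed representations $G_{\mathbb Q}\to\mathrm{GSp}_{2g}(\mathbb F_p)$ with cyclotomic similitude character that are not the $p$-torsion of an abelian variety. They have solvable image and are obstructed at a single prime. We remove each of these restrictions, over every number field. First, for every pair $(g,p)$ in his range with $p$ odd, there are examples with the largest possible image. Second, for every $p\ge5$ and $g\ge96$, there are examples that come from principally polarized abelian varieties over every completion and lift modulo $p^2$. We also answer his question about $(g,p)=(3,2)$.

## 1. Introduction

Let $p$ be a prime, $F$ a field of characteristic $0$, and $\chi$ the cyclotomic character. A *symplectic module of genus $g$* over $F$ is a $2g$-dimensional $\mathbb F_p$-representation $V$ of $G_F$ with an equivariant perfect alternating pairing into $\mu_p$. Equivalently, it is a representation $G_F\to\mathrm{GSp}_{2g}(\mathbb F_p)$ with similitude character $\chi$.

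Call $V$ *realizable* if $V\cong A[p]$ as a Galois module for some abelian variety $A/F$. Call it *principally realizable* if moreover $A$ can be chosen principally polarized and the isomorphism symplectic.

### Known results

Dieulefait [Di] and Calegari [Ca] found non-realizable modules over $\mathbb Q$ for $g=1$ and $p\ge7$. Chidambaram [Ch] did so for all $g\ge2$ with $(g,p)$ outside
$$\Sigma=\{(2,2),\ (2,3),\ (3,2)\}.$$
His examples have solvable image, and fail to be realizable over some $\mathbb Q_\ell$. They come from prescribing inertia in a solvable extension. This is now possible in great generality [De], but it cannot give large image.

For $(2,2)$ and $(2,3)$, every module over $\mathbb Q$ is realizable (see [BCGP, §10.2] and [Ch, §1]). The case $(3,2)$ is posed as a question in [Ch]. Elsenhans and Jahnel [EJ] treat representations into two maximal subgroups of $\mathrm{Sp}_6(\mathbb F_2)$.

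For $g=1$, twists of the curve $X(p)$ violating the Hasse principle are known [LV, FM]. We know of no corresponding result for $g\ge2$. Recently Scavia [Sc] constructed, for each odd $p$, mod-$p$ Galois representations of global fields that do not lift modulo $p^2$. Such a representation cannot be of the form $A[p]$.

### New results

Throughout, $K$ is an arbitrary number field.

**Theorem A (full image).** *Let $g\ge2$ and $(g,p)\notin\Sigma$. If $p=2$, assume $4\mid g$. There are infinitely many non-realizable symplectic modules of genus $g$ over $K$ whose image contains $\mathrm{Sp}_{2g}(\mathbb F_p)$. For $K=\mathbb Q$ the image is therefore all of $\mathrm{GSp}_{2g}(\mathbb F_p)$.*

**Theorem B (failure of the Hasse principle).** *Let $p\ge5$. Put $g_0=4[K(\mu_p):K]$ if $p\ge7$, and $g_0=6[K(\mu_5):K]$ if $p=5$. For every $g\ge\min(96,g_0)$ there is a symplectic module $V$ of genus $g$ over $K$ such that:*

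1. *$V$ is principally realizable over every completion of $K$;*
2. *$V$ lifts to $G_K\to\mathrm{GSp}_{2g}(\mathbb Z/p^2)$ with similitude character $\chi$;*
3. *$V$ is not realizable over $K$.*

*If $g\ge g_0$, one may replace $\mathbb Z/p^2$ by $\mathbb Z_p$ in (2). Over a suitable extension of $\mathbb Q(\mu_p)$ of degree at most $2$, modules satisfying (1)–(3) exist for all $g\ge2$ if $p\ge7$, and for all $g\ge3$ if $p=5$.*

By (1) and (2), these examples are explained neither by a local obstruction, as in [Ch], nor by a failure to lift, as in [Sc]. The obstruction comes from Artin reciprocity combined with the structure of semistable reduction.

**Theorem C.** *Every symplectic module with $(g,p)=(3,2)$ over $K$ is the $2$-torsion of the Jacobian of a smooth plane quartic over $K$. For all $g\ge2$ with $(g,p)\notin\Sigma$, there are infinitely many non-realizable modules over $K$. In particular, for $g\ge2$, all symplectic modules over $\mathbb Q$ are realizable if and only if $(g,p)\in\Sigma$.*

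The first assertion of Theorem C follows quickly from classical geometry, so the main contributions are Theorems A and B. We do not obtain full image when $p=2$ and $4\nmid g$, or Theorem B when $p\le3$.

## 2. Examples with full image

Let $A$ be an abelian variety over a finite extension of $\mathbb Q_\ell$, with $\ell\ne p$, and let $\sigma$ be an inertia element. By Grothendieck [Gr, 3.5, 3.6, 4.3], $(\sigma^n-1)^2=0$ on $T_pA$ for some $n\ge1$, and the characteristic polynomial of $\sigma$ lies in $\mathbb Z[x]$.

Call $s\in\mathrm{GL}_{2g}(\mathbb F_p)$ *forbidden* if one of the following holds.

* (i) Its characteristic polynomial is not the reduction of a product of cyclotomic polynomials.
* (ii) Some generalized eigenspace of $s$ over $\overline{\mathbb F}_p$ has dimension less than $p-1$ and contains a Jordan block of size at least $3$.

**Lemma 2.1.** *No inertia element acts on $A[p]$ by a forbidden matrix.*

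*Proof.* Case (i) is immediate. In case (ii), let $\lambda$ be the eigenvalue and $W=W(\overline{\mathbb F}_p)$. The generalized eigenspace lifts to a $\sigma$-stable summand of $T_pA\otimes W$. The eigenvalues of $\sigma$ on it have the form $[\lambda]\zeta$, with $[\lambda]$ the Teichmüller lift and $\zeta$ a $p$-power root of unity. They have degree less than $p-1$ over $W[1/p]$, so $\zeta=1$. Hence $(\sigma-[\lambda])^2=0$ on the summand, a contradiction. ∎

We use the rigidity method [MM] to build a family in which a forbidden matrix occurs as local monodromy. The next lemma is a finite-field form of results of Levelt and Beukers–Heckman [BH].

**Lemma 2.2.** *Let $P,P'\in\mathbb F_p[x]$ be coprime, monic and palindromic of degree $2g$. There are a symplectic space $V$, an element $B\in\mathrm{Sp}(V)$ and a transvection $T\in\mathrm{Sp}(V)$ with the following properties.*

* *(a) $B$ has minimal and characteristic polynomial $P$, and $BT$ has characteristic polynomial $P'$.*
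* *(b) Any pair $(B',T')$ in $\mathrm{GL}(V)$, with $\operatorname{rank}(T'-1)=1$ and with $B'$, $B'T'$ having characteristic polynomials $P$, $P'$, is conjugate to $(B,T)$.*
* *(c) If there is no $d>1$ with $P,P'\in\mathbb F_p[x^d]$, then the group $H_0$ generated by the $B^iTB^{-i}$ is irreducible.*

*Proof.* Expand $P'/P=1+\sum_{i\ge1}c_ix^i$ at $0$. Its expansion at $\infty$ is $1+\sum_{i\ge1}c_ix^{-i}$. Put $c_0=0$ and $c_{-i}=-c_i$, so that $\sum_{i\in\mathbb Z}c_ix^i$ is the difference of the two expansions. A Laurent polynomial $u$ annihilates this series exactly when $uP'/P$ is a Laurent polynomial, that is, when $P\mid u$. Hence $\langle x^i,x^j\rangle=c_{i-j}$ defines a perfect alternating pairing on $V=\mathbb F_p[x^{\pm1}]/(P)$.

Let $B$ be multiplication by $x$, let $v_0=1\in V$, and put $Tw=w-\langle w,v_0\rangle v_0$. For any $B'$ and any $T'w=w-\lambda(w)v'$, with $\lambda$ a linear form,
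$$\det(x-B'T')=\det(x-B')\Big(1+\sum_{i\ge1}\lambda(B'^iv')x^{-i}\Big).$$
This gives (a). In (b) it gives $\lambda(B'^iv')=c_i$ for $i\ge1$. So the map $u\mapsto u(B')v'$ intertwines $B$ with $B'$ and pulls $\lambda$ back to $\langle\cdot,v_0\rangle$. Its kernel is orthogonal to every $B^iv_0$, hence zero. This proves (b).

For (c), let $d=\gcd\{i:c_i\ne0\}$. Then $P'/P\in\mathbb F_p(x^d)$, so $d=1$. A nonzero $H_0$-stable subspace pairs nontrivially with some $B^iv_0$, and so contains it. It then contains $B^{i+j}v_0$ whenever $c_j\ne0$, and by iteration it is all of $V$. ∎

Let $\psi$ be the Dirichlet character of a real quadratic field $\mathbb Q(\sqrt D)$ in which $p$ splits. Let $n$ be a multiple of its conductor prime to $p$, and let $\zeta\in\overline{\mathbb F}_p^\times$ have order $n$. The polynomials
$$\Phi_n^{\pm}=\prod_{j\in(\mathbb Z/n)^\times,\ \psi(j)=\pm1}(x-\zeta^j)$$
are palindromic and lie in $\mathbb F_p[x]$. Choose data from the following table.

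| Row | $(g,p)$ | $D$ | $\varepsilon$ | Polynomials |
|---|---|---|---|---|
| 1 | $g=2,\ p\ge7$ | $1$ | $1$ | $P_+=(x-1)^4,\ P_-=(x+1)^4$ |
| 2 | $g\ge3,\ p\ge5$ | $1$ | $1$ | $P_+=(x^2+x+1)^3(x-1)^{2g-6},\ P_-=(x+1)^{2g}$ |
| 3 | $g=2,\ p=5$ | $6$ | $1$ | $P_\pm=\Phi_{24}^\pm$ |
| 4 | $g\ge3,\ p=3$ | $13$ | $-1$ | $P_\pm=(x-1)^{2g-6}\,\Phi_{13}^\pm$ |
| 5 | $g=4r,\ p=2$ | $17$ | $1$ | $P_\pm=(\Phi_{17}^\pm)^a(\Phi_{51}^\pm)^b$ |

In row 5, take $(a,b)=(r,0)$ for odd $r$ and $(a,b)=(r-2,1)$ for even $r$. Every row has the following property.

**(R)** For $\sigma\in G_{\mathbb Q}$, raising the roots of $P_\pm$ to the power $\chi(\sigma)\in\widehat{\mathbb Z}^\times$ gives $P_\pm$ if $\sigma$ fixes $\sqrt D$, and $P_\mp$ otherwise.

Put $P=P_+$ and $P'(x)=P_-(\varepsilon x)$. These are coprime; in row 4, their roots have odd and even order respectively. Take $B,T$ from Lemma 2.2.

**Lemma 2.3.** *The matrix $B$ is forbidden, and $\langle B,\varepsilon T\rangle=\mathrm{Sp}(V)$.*

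*Proof.* In rows 1 and 2, $B$ satisfies (ii), because it has one Jordan block per eigenvalue. In the other rows it satisfies (i), by (R).

Suppose $P,P'\in\mathbb F_p[x^d]$ with $d$ prime. If $d=p$, all root multiplicities are divisible by $p$, which fails for $P$ in every row. So both root multisets are $\mu_d$-stable. We exclude this row by row.

* In rows 1 and 2, $P'$ has only one root.
* In row 3 the two polynomials are $x^4\pm x^3+3x^2\pm x+1$.
* In row 4 the roots of $P$ form a proper subset of $\mu_{13}$.
* In row 5 the roots lie in $\mu_{51}\setminus\mu_3$, which forces $d=3$. Stability under $\mu_3$ would give $a=b$, which is false.

Hence $H_0$ is irreducible. By McLaughlin's classification [Mc], an irreducible subgroup of $\mathrm{Sp}_{2g}(\mathbb F_p)$ generated by transvections is the whole group if $p$ is odd. If $p=2$, it may also be an orthogonal group or a symmetric group $S_{2g+1}$ or $S_{2g+2}$.

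Let $p=2$. The centralizer of $H_0$ fixes every $B^iv_0$, so it is trivial. Suppose $H_0$ is orthogonal. Its quadratic form has polar form $\langle\ ,\ \rangle$ and takes the value $1$ on each $B^iv_0$, so $B$ preserves it. The Dickson homomorphism $s\mapsto\operatorname{rank}(s-1)\bmod2$ then takes the values $0,1,0$ on $B,T,BT$, which is impossible.

Suppose $H_0$ is symmetric. Its degree is at least $9$, so all its automorphisms are inner, and $B\in H_0$. Then $B$ is conjugate to every generator of $\langle B\rangle$, contradicting (R).

Thus $H_0=\mathrm{Sp}(V)$ in all cases. Finally, $T=(\varepsilon T)^{p+1}$. ∎

**Proof of Theorem A.** Let $U=\mathbb P^1_{\mathbb Q}\setminus\{\pm\sqrt D,\infty\}$, with a rational tangential base point at $\infty$. Then $\pi_1(U)=\pi_1(U_{\overline{\mathbb Q}})\rtimes G_{\mathbb Q}$. Choose standard inertia generators with $\gamma_+\gamma_\infty\gamma_-=1$. An element $\sigma\in G_{\mathbb Q}$ sends $\gamma_\infty$ to $\gamma_\infty^{\chi(\sigma)}$. It sends $\gamma_\pm$ to a conjugate of $\gamma_\pm^{\chi(\sigma)}$ or of $\gamma_\mp^{\chi(\sigma)}$, according to its action on $\sqrt D$.

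Define a surjection $\rho:\pi_1(U_{\overline{\mathbb Q}})\to\mathrm{Sp}(V)$ by
$$\rho(\gamma_+)=B,\qquad\rho(\gamma_\infty)=\varepsilon T,\qquad\rho(\gamma_-)=(\varepsilon BT)^{-1}.$$
Then $\rho(\gamma_\pm)$ has characteristic polynomial $P_\pm$. By (R) and Lemma 2.2(b), there is $u_\sigma\in\mathrm{GL}(V)$, unique up to a scalar, with $\rho(\sigma\gamma\sigma^{-1})=u_\sigma\rho(\gamma)u_\sigma^{-1}$ for all $\gamma$.

Since $u_\sigma Tu_\sigma^{-1}=T^{\chi(\sigma)}$, the line $\mathbb F_pv_0$ is stable under $u_\sigma$. Normalize by $u_\sigma v_0=\chi(\sigma)v_0$. Then $\sigma\mapsto u_\sigma$ is a continuous homomorphism, so $\rho$ extends to $\pi_1(U)$.

Each $u_\sigma$ normalizes $\mathrm{Sp}(V)$, so it is a similitude, with multiplier $\nu$ say. The formula for $T$ gives $u_\sigma Tu_\sigma^{-1}=T^{\chi(\sigma)^2/\nu}$. Hence $\nu=\chi(\sigma)$, and each $t\in U(K)$ gives a symplectic module $\rho_t$ over $K$.

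We use the specialization inertia theorem [Be, Prop. 4.2], applied over $K(\mu_p,\sqrt D)$. For all but finitely many places $v$ with $\sqrt D\in K_v$, it says that $v(t-\sqrt D)=1$ makes $\rho_t(I_v)$ conjugate to $\langle B\rangle$. Hilbert subsets of $K$ are dense in $K_v$, so we can choose such a $t$ with $\rho_t(G_K)\supseteq\mathrm{Sp}(V)$. By Lemma 2.1, $\rho_t$ is not realizable. It is ramified at $v$, so varying $v$ gives infinitely many examples. ∎

## 3. Local preliminaries for Theorem B

In §§3–6 we assume $p\ge5$.

**Lemma 3.1.** *There is a constant $C(g,p)\ge p$ such that a symplectic module $V$ of genus $g$ over a local field $F$ is principally realizable in each of these cases:*

* *(a) $F/\mathbb Q_\ell$ is finite, $\ell>C(g,p)$, and $V$ is unramified;*
* *(b) $F/\mathbb Q_\ell$ is finite, $\ell$ is arbitrary, and $V$ has a stable Lagrangian $U$ with trivial action on $V/U$;*
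* *(c) $F$ is archimedean.*

*Proof.* (a) Principally polarized abelian schemes with a symplectic isomorphism $A[p]\cong V$ have a smooth fine moduli scheme over $\mathcal O_F$. Its geometric special fibre is a geometric fibre of $\mathcal A_g(p)\to\operatorname{Spec}\mathbb Z[\zeta_p,1/p]$. These fibres are irreducible [FC, IV.5.10]. Their compactly supported Betti numbers are bounded in terms of $(g,p)$, by constructibility. The trace formula and Deligne's bounds give a point over the residue field once $\ell$ is large, and Hensel's lemma lifts it.

(b) Choose a Lagrangian complement of $U$. The action has the form $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$, where $*$ is a symmetric matrix of cocycles. It is classified by a symmetric matrix $(q_{ij})$ over $F^\times/F^{\times p}$. Choose symmetric representatives, and multiply the diagonal entries by $p$-th powers so that the matrix of valuations is positive definite. The quotient of $\mathbb G_m^g$ by this period lattice is a principally polarized abelian variety [FC, Ch. III], and its $p$-torsion is $V$.

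(c) Complex conjugation has complementary Lagrangian eigenspaces. So over $\mathbb R$, as over $\mathbb C$, there is only one symplectic module of genus $g$. ∎

**Lemma 3.2.** *Let $F/\mathbb Q_\ell$ be finite, with $\ell\ne p$ and $\mu_p\subset F$. Let $A/F$ be an abelian variety such that $(\gamma-1)^{p-2}=0$ on $A[p]$ for all $\gamma\in G_F$. Then, on $T_pA$,*
$$(\gamma-\chi(\gamma))(\sigma-1)=0=(\sigma-1)(\gamma-1)\qquad(\gamma\in G_F,\ \sigma\in I_F).\tag{$*$}$$

*Proof.* We use an observation of Silverberg and Zarhin [SZ]. Suppose $(\gamma-1)^{p-2}\equiv0\pmod p$ on a $\mathbb Z_p$-lattice. Then each eigenvalue $\zeta$ satisfies $v_p(\zeta-1)>1/(p-1)$. If $\zeta$ is a root of unity, it is therefore $1$.

Thus inertia is unipotent and $A$ is semistable. By [Gr, §§2–3], there is a stable filtration $\mathcal T^t\subset\mathcal T^f\subset\mathcal T=T_pA$ by $\mathbb Z_p$-summands with $(\sigma-1)\mathcal T\subset\mathcal T^t$ and $(\sigma-1)\mathcal T^f=0$. The actions on $\mathcal T^t(-1)$ and $\mathcal T/\mathcal T^f$ come from character lattices of tori, so they have finite image. By the observation, they are trivial. This gives $(*)$. ∎

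## 4. A reciprocity obstruction

Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $z=\operatorname{ad}e$.

Let $L/F$ be an everywhere unramified cyclic extension of number fields of degree $p$. Fix $y:G_F\to\mathbb F_p$ with kernel $G_L$, and $\tau\in G_F$ with $y(\tau)=1$. Let $E$ be the representation $\gamma\mapsto1+y(\gamma)e$. For $\theta\in L^\times$ put
$$\theta_j=\prod_{i=0}^{p-1}(\tau^{-i}\theta)^{i^j},\qquad\delta(\theta)=\sum_{v\text{ inert in }L}v(\theta)\,y(\mathrm{Frob}_v)\in\mathbb F_p.$$
Here $0^0=1$, so $\theta_0=N_{L/F}\theta$. We will use
$$\sum_{i=0}^{p-1}i^j\equiv0\pmod p\qquad(0\le j<p-1).\tag{4.1}$$

Under a Galois base change $F'/F$ of degree prime to $p$, inert and split places keep their type. Valuations are multiplied by ramification indices and $y(\mathrm{Frob})$ by residue degrees. So $\delta(\theta)$ is multiplied by $[F':F]$.

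**Proposition 4.1.** *Assume $\mu_p\subset F$. Let $Y=\mathrm{Sym}^{m-1}E$, where either $m=3$, or $m=4$ and $p\ge7$. Let $Q$ be an $\mathbb F_p$-representation of $G_F$ of dimension prime to $p$. Let $\kappa:G_L\to\mu_p^3$ be the Kummer character of $(\theta_0,\theta_1,\theta_2)$. Suppose:*

* *(H1) $\delta(\theta)\ne0$.*
* *(H2) The places above $p$ split in $L$, and $\kappa$ is locally trivial above them.*
* *(H3) If $Q$ is ramified at $v\nmid p$, then $v$ splits in $L$ and $\kappa$ is ramified at the places above $v$.*
* *(H4) If $\gamma\in G_L$ and $\kappa(\gamma)\ne1$, then $\ker(\gamma-1)=\operatorname{im}(\gamma-1)$ on $Q$.*
* *(H5) If $\gamma\in G_F\setminus G_L$ moves $\theta_0^{1/p}$, then $\gamma$ is unipotent on $Q$, and each of its Jordan block sizes $j$ satisfies $|j-m|\ge2$ and $j+m\le p$.*

*Then $Y\otimes Q$ has no lift to $\mathbb Z/p^2$ satisfying $(*)$ at all finite places $v\nmid p$.*

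*Proof.* Suppose $\tilde\rho$ is such a lift.

**Step 1: a lift of $E$.** The trace form of $\operatorname{End}(Y\otimes Q)$ restricts on $\mathfrak{sl}_2\otimes1$ to $\frac{m(m^2-1)}6\dim Q$ times the standard one. This is nondegenerate, so there is an orthogonal projection
$$\pi:\operatorname{End}(Y\otimes Q)\to\mathfrak{sl}_2(\mathbb F_p).$$
It is $\mathrm{SL}_2\times\mathrm{GL}(Q)$-equivariant and kills $1\otimes\operatorname{End}Q$. For any subspace $Q_1\subset Q$ we also have
$$\operatorname{im}X\subset Y\otimes Q_1\subset\ker X\quad\Longrightarrow\quad\pi(X)=0.\tag{4.2}$$
Indeed, $(Z\otimes1)X$ then has square zero, hence trace zero, for all $Z\in\mathfrak{sl}_2$.

For $\gamma\in G_F$, choose matrices $a\in\mathrm{SL}_2(\mathbb Z/p^2)$ and $b$ lifting the actions of $\gamma$ on $E$ and $Q$. Write
$$\tilde\rho(\gamma)=(1+pX)(\mathrm{Sym}^{m-1}a\otimes b),\qquad\text{and set}\qquad\tilde E(\gamma)=(1+p\,\pi(X))\,a.$$
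Replacing $a,b$ by $(1+pZ)a,\ (1+pZ')b$ subtracts $Z\otimes1+1\otimes Z'$ from $X$. So $\tilde E(\gamma)$ is independent of the choices. By equivariance of $\pi$, the map $\tilde E$ is a homomorphism lifting $E$.

On $G_L$ write $\tilde E=1+pc$. Then $c:G_L\to\mathfrak{sl}_2(\mathbb F_p)$ is a $G_F$-equivariant homomorphism. Conjugating $\tilde\rho$ by $1+pZ$ conjugates $\tilde E$ by $1+p\,\pi(Z)$, and so does not change $c$.

For $\gamma\in G_F$ we have $(\tilde E(\gamma)-1)^2\equiv0\pmod p$. Since $p\ge5$, the binomial theorem gives
$$c(\gamma^p)=y(\gamma)\,e.\tag{4.3}$$

Let $c_w:L_w^\times\to\mathfrak{sl}_2(\mathbb F_p)$ be the composite of $c$ with the local Artin map. Put $\lambda_v=\sum_{w\mid v}c_w(\theta)$. The field $F$ is totally complex, so Artin reciprocity gives $\sum_v\lambda_v=0$, summed over finite places. We show that
$$\lambda_v=0\ \text{ for split }v,\qquad\lambda_v=v(\theta)\,y(\mathrm{Frob}_v)\,e\ \text{ for inert }v.$$
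This contradicts (H1).

If $v\nmid p$ and $Q$ is unramified at $v$, then each $\sigma\in I_v$ has $\tilde\rho(\sigma)=1+pn$ for some $n$, and $c(\sigma)=\pi(n)$. Condition $(*)$ becomes
$$(\gamma-1)n=n(\gamma-1)=0\quad\text{on }Y\otimes Q\qquad(\gamma\in G_{F_v}).\tag{4.4}$$

**Step 2: split places.** Fix $w\mid v$. Equivariance gives $c_{\tau^iw}(\theta)=\exp(iz)\,c_w(\tau^{-i}\theta)$. Since $z^3=0$ on $\mathfrak{sl}_2$,
$$\lambda_v=c_w(\theta_0)+z\,c_w(\theta_1)+\tfrac12z^2c_w(\theta_2).$$
This vanishes if $\kappa$ is trivial at $w$, and so in particular if $v\mid p$. Two cases remain.

*Suppose $\kappa$ is unramified and nontrivial at $w$.* By (H3), $Q$ is unramified at $v$. Apply (4.4) to an element $\gamma$ with $\kappa(\gamma)\ne1$. By (H4) and (4.2), $\pi(n)=0$. So $c_w$ is unramified. Since $p\mid w(\theta_j)$ for $j\le2$, we get $\lambda_v=0$.

*Suppose $\kappa(\sigma)\ne1$ for some $\sigma\in I_v$.* Put $Q_1=\ker(\sigma-1)\subset Q$. By $(*)$, the operator $\tilde\rho(\sigma)-1$ has square zero. By (H4), its reduction has kernel and image $Y\otimes Q_1$. Hence its own kernel and image are one and the same free summand $\tilde U$, lifting $Y\otimes Q_1$. By $(*)$, the group $G_{F_v}$ acts on $\tilde U$ by $\chi$ and trivially on the quotient.

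After conjugating $\tilde\rho$ by a matrix congruent to $1$ modulo $p$, we may assume that $\tilde U=(\mathbb Z/p^2)^m\otimes\tilde Q_1$ for a free lift $\tilde Q_1$ of $Q_1$. For $\gamma\in G_{F_v}$, choose $a=1$, and choose $b$ acting by $\chi(\gamma)$ on $\tilde Q_1$ and trivially on the quotient. The resulting $X$ satisfies the hypothesis of (4.2). So $c_w=0$ and $\lambda_v=0$.

**Step 3: inert places.** Here $v\nmid p$ and $Q$ is unramified at $v$. Write $\theta=\varpi^{v(\theta)}\theta'$, with $\varpi$ a uniformizer of $F_v$. The inclusion $F_v^\times\subset L_w^\times$ corresponds to the transfer, which sends a Frobenius element $\phi$ to $\phi^p$. So (4.3) gives $c_w(\varpi)=y(\mathrm{Frob}_v)\,e$. It remains to show that $c_w(\theta')=0$.

Suppose first that $\theta_0$ is a $p$-th power in $F_v$. The norm on units modulo $p$-th powers is a surjection between groups of order $p$, hence a bijection. So $\theta'$ is a $p$-th power, and we are done.

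Otherwise $\phi$ moves $\theta_0^{1/p}$, because $v(\theta_0)=p\,v(\theta)$. So (H5) applies to $\phi$. We show that $c_w$ is unramified.

Identify each Jordan block of $\phi$ on $Q$, of size $j$, with $\mathrm{Sym}^{j-1}$, so that $\phi$ acts as $\exp(y(\phi)e)$. Since $j+m\le p$, the Clebsch–Gordan decomposition holds. It writes $Y\otimes Q$ as a sum of modules $\mathrm{Sym}^r$ with $2\le r<p$. Thus $\ker(\phi-1)$ lies in weights at least $2$, and $\operatorname{im}(\phi-1)$ contains all weight spaces of weight at least $0$. As $f\otimes1$ lowers weights by $2$,
$$(f\otimes1)\ker(\phi-1)\subset\operatorname{im}(\phi-1).$$
By (4.4), $n(f\otimes1)n=0$. So $(f\otimes1)n$ has trace zero, and therefore $\operatorname{tr}(f\,\pi(n))=0$. Also $n$ commutes with $\phi$, so $\pi(n)\in\mathbb F_p\,e$. Together these give $\pi(n)=0$. ∎

**Corollary 4.2.** *Let $K'/K$ be finite, and let $F/K$ be a finite Galois extension containing $K'(\mu_p)$. Let $V_0$ be a symplectic module over $K'$ such that:*

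* *$V_0$ is principally realizable over every completion of $K'$;*
* *$(\gamma-1)^{p-2}=0$ on $V_0$ for all $\gamma\in G_F$;*
* *$V_0|_{G_F}$ has a direct summand $Y\otimes Q$ as in Proposition 4.1.*

*Then for every $r\ge0$, the module $V=\operatorname{Ind}_{G_{K'}}^{G_K}V_0\oplus(\mu_p\oplus\mathbb F_p)^r$ satisfies (1) and (3) of Theorem B.*

*Proof.* Weil restriction preserves principal polarizations and corresponds to induction on $p$-torsion. Apply it along $K'\otimes K_v$ over $K_v$, and use Lemma 3.1(b),(c) for the remaining summands. This gives (1).

Suppose $V\cong A[p]$. Over $F$, the module $V$ is a sum of conjugates of $V_0$ and trivial modules. So Lemma 3.2 gives $(*)$ on $A[p^2]$ at all finite places of $F$ not above $p$.

Write $V|_{G_F}=(Y\otimes Q)\oplus V'$, and lift an adapted basis to $A[p^2]$. The matrices over $\mathbb Z/p^2$ with off-diagonal blocks divisible by $p$ form a ring containing the image of $G_F$. Taking the first diagonal block is a ring homomorphism on it. This produces a lift of $Y\otimes Q$ satisfying $(*)$, contrary to Proposition 4.1. ∎

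A symplectic lift of $V_0$ with similitude character $\chi$ induces such a lift of $V$. It remains to construct suitable modules $V_0$.

## 5. Theorem B for $g\ge g_0$

Put $K_1=K(\mu_p)$ and $C=\max(C(2,p),C(3,p))$. Let $n_0$ be a positive integer divisible by $p^4$ and by every prime up to $C$.

By Chebotarev's theorem, choose a prime element $t\in\mathcal O_{K_1}$ with $t\equiv1\pmod{n_0}$. Choose $u\in\mathcal O_{K_1}$ with $u\equiv2\pmod{n_0}$ that is not a $p$-th power modulo $t$. By Hensel's lemma, the polynomial
$$X^2-uX+t^p$$
has two roots in the completion of $K_1$ at $t$: a unit $b'\equiv u$, and $b=t^p/b'$. Put $K'=K_1(b)$. Then $(b)=\mathfrak a^p$ for a prime $\mathfrak a$ of $K'$ above $t$, and $b$ is not a $p$-th power in $K'_{\mathfrak a}$.

We also have $(b-1)^2\equiv0\pmod{n_0}$. So $b$ is a local $p$-th power at every place dividing $n_0$. Above $p$, this is because $b\equiv1\pmod{p^2}$.

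Let $\theta=b^{1/p}$ and $L=K'(\theta)$. Then $L/K'$ is everywhere unramified of degree $p$, the places dividing $n_0$ split, and $\mathfrak a$ is inert. Since $(\theta)=\mathfrak a\mathcal O_L$, we have $\delta(\theta)\ne0$. If $\tau\theta=\zeta\theta$, then
$$\theta_j=\theta^{\sum i^j}\,\zeta^{-\sum i^{j+1}}.$$
By (4.1), $\theta_0,\theta_1,\theta_2$ are $p$-th powers in $L$, so $\kappa$ is trivial.

Let $F$ be the Galois closure of $K'/K$. It is a compositum of extensions of $K_1$ of degree at most $2$, so $[F:K']$ is a power of $2$. Hence (H1)–(H5) hold for $LF/F$ with $Q=\mathbb F_p$.

Let $\mathcal E$ be the Kummer extension of $\mathbb Z_p$ by $\mathbb Z_p(1)$ attached to $b$. Its reduction is isomorphic to $E$. Define a $G_{K'}$-lattice by
$$\mathcal V_0=\begin{cases}(\mathrm{Sym}^3\mathcal E)(-1),&p\ge7,\\ \mathrm{Sym}^2\mathcal E\oplus(\mathrm{Sym}^2\mathcal E)^\vee(1),&p=5.\end{cases}$$
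It has a perfect alternating pairing into $\mathbb Z_p(1)$. Its reduction $V_0$ has genus $2$ or $3$ respectively, and $(\gamma-1)^{p-2}=0$ on $V_0$ for all $\gamma\in G_{K'}$.

The module $V_0$ is unramified everywhere, and trivial at the places of residue characteristic at most $C$. By Lemma 3.1 it is principally realizable over every completion. So Corollary 4.2 applies.

Since $[K':K]\le2[K(\mu_p):K]$, this proves Theorem B for $g\ge g_0$, with a lift to $\mathbb Z_p$. For the last sentence of the theorem, carry out the construction starting from $\mathbb Q$, and apply the corollary with base field $K'$ itself.

## 6. Theorem B for $g\ge96$

If $p\le11$, then $g_0\le40$. So assume $p\ge13$. We construct $V_0$ of genus $48$ over a quadratic extension of $K$. Without $p$-th roots of unity the construction that made $\kappa$ trivial is unavailable, and a nontrivial factor $Q$ takes its place.

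### 6.1. The fields and the element $\theta$

Put $C=C(48,p)$. Yamamoto [Ya, Part I] proved that there are infinitely many imaginary quadratic fields with class number divisible by $p$ in which all primes of a given finite set are inert. Choose such a field $K_0$, with all primes up to $C$ inert, not contained in the Galois closure $\tilde K$ of $K/\mathbb Q$.

Let $L_0/K_0$ be unramified and cyclic of degree $p$. The primes of $K_0$ of residue characteristic at most $C$ are principal, so they split in $L_0$. The extension $L_0/\mathbb Q$ is dihedral, so each of its nontrivial Galois subextensions contains $K_0$. Hence $L_0\cap\tilde K=\mathbb Q$.

Put $K'=KK_0$, $L=KL_0$ and $F=K'(\mu_p)$. Then $L/K'$ is unramified and cyclic of degree $p$, and all places of residue characteristic at most $C$ split in it.

Choose a prime $\mathfrak a$ of $K'$ that is inert in $L$. Every ray class of $L$ modulo $p^2$ contains a prime of degree one. So there are a prime $\mathfrak Q\nmid p$ of $L$, above a split prime $\mathfrak q$ of $K'$, and an element $\theta\in L^\times$ with
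$$(\theta)=\mathfrak a\,\mathfrak Q,\qquad\theta\equiv1\pmod{p^2}.$$
Then (H1) and (H2) hold for $LF/F$.

### 6.2. Linear algebra

Let $S=\mathrm{Sym}^3\mathbb F_p^2$, with its $\mathrm{SL}_2$-invariant symplectic form $\omega$. Let $M\subset\operatorname{End}S$ be the $5$-dimensional space of traceless self-adjoint operators. By the Pfaffian form of the Cayley–Hamilton theorem, each $X\in M$ has scalar square $X^2=q(X)$. The quadratic form $q$ is nondegenerate, and $\mathfrak{sp}(S)\cong\mathfrak{so}(M,q)$.

The operator $f^2\in M$ is a lowest weight vector of weight $-4$. So each element of $M$ is uniquely $a(z)f^2$, with $a(z)=a_0+a_1z+\dots+a_4z^4$. By weights and the skew-adjointness of $z$, there is a constant $q_0\ne0$ such that $q(a(z)f^2)$ is $q_0$ times the coefficient of $z^4$ in $a(z)a(-z)$.

Let $k=\mathbb F_p(\eta)$ be the cubic extension of $\mathbb F_p$. Put $S_k=S\otimes k$ and $N=M\otimes k$, and define
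$$\iota=1+\eta z^2:M\to N.$$
This map commutes with $z$, and $\iota(M)$ is an $\mathbb F_p$-form of $N$. For $X=a(z)f^2\in M$,
$$q(\iota X)/q_0=(2a_0a_4-2a_1a_3+a_2^2)+2\eta\,(2a_0a_2-a_1^2)+\eta^2a_0^2.$$
Since $1,\eta,\eta^2$ are linearly independent over $\mathbb F_p$,
$$\iota X\text{ is invertible unless }a_0=a_1=a_2=0.\tag{6.1}$$

### 6.3. The module

Let $G_{K'}$ act on $S$ and $M$ through $s=\mathrm{Sym}^3E$. Write $[\,\cdot\,]$ for Kummer classes. Let $\xi$ be a cocycle representing the corestriction to $K'$ of $[\theta]\otimes f^2\in H^1(L,M(1))$. Its restriction to $L$ has class
$$\sum_{i=0}^{p-1}[\tau^{-i}\theta]\otimes\exp(-iz)f^2=\sum_{j=0}^4[\theta_j]\otimes\frac{(-z)^j}{j!}f^2.\tag{6.2}$$
Its image modulo $zM$ is $[\theta_0]\in H^1(K',\mu_p)$, because corestriction corresponds to the norm.

Let $Q=S_k\oplus S_k$, with $\gamma\in G_{K'}$ acting by
$$\begin{pmatrix}1&\iota\xi(\gamma)\\0&1\end{pmatrix}\begin{pmatrix}\chi(\gamma)s(\gamma)&0\\0&s(\gamma)\end{pmatrix}.\tag{6.3}$$
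Then $\dim_{\mathbb F_p}Q=24$. Put $Y=\mathrm{Sym}^3E$ and $V_0=Y\otimes_{\mathbb F_p}Q$.

As a vector space, $V_0$ is the sum of two copies of $S\otimes_{\mathbb F_p}S_k$. The latter carries the nondegenerate symmetric form $\mathsf b=\omega\otimes(\operatorname{Tr}_{k/\mathbb F_p}\circ\,\omega)$, for which the operators in $1\otimes N$ are self-adjoint. Hence the pairing $\mathsf b(w_1,w_2')-\mathsf b(w_1',w_2)$ makes $V_0$ a symplectic module of genus $48$.

**Ramification and (H3).** At an inert place $v$ we have $v(\theta_j)\equiv0\pmod p$ for $j\le4$, by (4.1). So (6.2) shows that $Q$ is unramified outside $p$ and $\mathfrak q$. At $\mathfrak q$, the element $\theta_0$ has valuation $1$. This gives (H3).

**Local realizability.** At a finite place split in $L$, the representation $s$ is trivial and Lemma 3.1(b) applies. At an inert place, $V_0$ is unramified and the residue characteristic exceeds $C$, so Lemma 3.1(a) applies. Lemma 3.1(c) covers the infinite places.

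**(H4).** An element $\gamma\in G_{LF}$ acts on $Q$ by the first factor of (6.3). If $\kappa(\gamma)\ne1$, then $\iota\xi(\gamma)$ is invertible by (6.1) and (6.2). So $\gamma-1$ has kernel and image $S_k\oplus0$.

**(H5).** Let $\gamma\in G_F$ have $t=y(\gamma)\ne0$, and suppose it moves $\theta_0^{1/p}$. Then $\iota\xi(\gamma)\equiv a_0f^2\pmod{zN}$ with $a_0\ne0$. Conjugation by $\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$, for $Z\in N$, adds $(1-\exp tz)Z$ to $\iota\xi(\gamma)$. This can be any element of $zN$. So $\gamma$ is conjugate on $Q$ to $\exp\mathcal N$, where
$$\mathcal N=\begin{pmatrix}te&a_0f^2\\0&te\end{pmatrix}.$$
Indeed, $\exp\mathcal N$ has the shape (6.3), with off-diagonal entry $\frac{\exp(tz)-1}{tz}\,a_0f^2$ in the first factor.

On $S$ we have $e^3f^2e^3=0$ and $e^3f^2e^2+e^2f^2e^3=24e^3$. Thus $\mathcal N^7=0$ and $\mathcal N^6\ne0$. Since $\dim_kQ=8$, the Jordan block sizes are $7$ and $1$. Both satisfy (H5) with $m=4$.

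Finally, each $\gamma\in G_F$ has $(\gamma-1)^4=0$ on $Y$ and $(\gamma-1)^8=0$ on $Q$. So $(\gamma-1)^{11}=0$ on $V_0$, and $11\le p-2$. Corollary 4.2 now gives (1) and (3) of Theorem B for all $g\ge96$.

### 6.4. Lifting modulo $p^2$

It suffices to lift $E$ to $\mathrm{SL}_2(\mathbb Z/p^2)$, and separately to lift $Q$. By (6.3), $Q$ is a homomorphism to $N\rtimes(\mathrm{Sp}(S_k)\times\mathbb F_p^\times)$. We lift it to the corresponding group over the Witt vectors $W_2(k)$, with last component $\chi$. The tensor product of the resulting lifts of $Y$ and $Q$ is then symplectic with similitude character $\chi$, by the formula in §6.3.

Both lifting problems are locally solvable. At inert places the representations are unramified. At split places $E$ is trivial, and Kummer classes lift from $\mu_p$ to $\mu_{p^2}$. The infinite places of $K'$ are complex.

So each obstruction is an everywhere locally trivial class in $H^2(K',\mathfrak h)$, where $\mathfrak h$ is $\mathfrak{sl}_2$ or the Lie algebra of $N\rtimes\mathrm{Sp}(S_k)$. By Poitou–Tate duality, it suffices to show that every everywhere locally trivial class in $H^1(K',\mathfrak h^*(1))$ vanishes.

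Restriction to $F$ is injective, since $[F:K']$ is prime to $p$. By Chebotarev's theorem, the restricted class is inflated from the image $\Pi$ of $G_F$, and is trivial on every cyclic subgroup of $\Pi$. For $E$, the group $\Pi$ is cyclic, and we are done.

For $Q$, the subspace $\xi(G_{LF})\subset M$ is $z$-stable. It is not contained in $zM$, because of the ramification at $\mathfrak q$. So it equals $M$, and
$$\Pi=\iota(M)\rtimes\langle\exp e\rangle.$$
Identify $\mathfrak h^*$ with $\bigwedge_k^2N\oplus N$, so that $x\in N$ acts by $(\alpha,n)\mapsto(\alpha+n\wedge x,\,n)$.

Let $\beta$ be a cocycle on $\Pi$ whose class is trivial on all cyclic subgroups. For $x\in\iota(M)$ we have $\beta(x)\in N\wedge x$. Hence $\beta$ is additive on $\iota(M)$, and extends to a $k$-linear map $N\to\bigwedge^2N$. The quadratic identity $\beta(x)\wedge x=0$ holds on an $\mathbb F_p$-form of $N$, so it holds identically. By exactness of the Koszul complex, $\beta(x)=n\wedge x$ for a single $n\in N$.

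After subtracting a coboundary, $\beta$ vanishes on $\iota(M)$. It is then inflated from $\langle\exp e\rangle$, with values in the $\iota(M)$-invariants $\bigwedge^2N$. These form a direct summand of $\mathfrak h^*$ as a module for the cyclic subgroup $\langle\exp e\rangle$, on which the class is trivial. So $\beta$ is a coboundary. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

For odd $p$, the non-realizability assertion is contained in Theorem A. For $p=2$ and $g\ge4$, add trivial summands to the genus $4$ examples. Some inertia element then has characteristic polynomial $(x-1)^{2g-8}\Phi_{17}^+$, so it is forbidden.

For $(3,2)$ we use the classical description of del Pezzo surfaces by points on a cuspidal cubic, as in work of Looijenga and Shioda; see also [Th].

Let $I=\mathbb Z^{1,7}$, with basis $e_0,\dots,e_7$. Put $h=3e_0-e_1-\dots-e_7$, and let $\Lambda=h^\perp$, a lattice of type $E_7$. The rotation subgroup of $W(E_7)$ maps isomorphically onto $\mathrm{Sp}(\Lambda/2\Lambda^\vee)=\mathrm{Sp}_6(\mathbb F_2)$. So a given $\rho:G_K\to\mathrm{Sp}_6(\mathbb F_2)$ defines an action of $G_K$ on $I$ fixing $h$.

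By Hilbert's Theorem 90, the equivariant homomorphisms $I\to\overline K$ form a $K$-structure on $\operatorname{Hom}(I,\overline K)$. Choose one, $\varphi_0$, that vanishes on no root. Let $\Gamma/K$ be the cuspidal cubic $y^2=x^3$. Then $\operatorname{Pic}\Gamma_{\overline K}=\mathbb Z\oplus\overline K$, and $\varphi(x)=(x\cdot h,\varphi_0(x))$ is an equivariant map $I\to\operatorname{Pic}\Gamma_{\overline K}$.

Embed $\Gamma_{\overline K}$ in the plane by $\varphi(e_0)$, and blow up the seven smooth points with classes $\varphi(e_1),\dots,\varphi(e_7)$. Since $\varphi$ vanishes on no root, the points are distinct, no three are collinear, and no six lie on a conic. We obtain a del Pezzo surface $X$ of degree $2$, a marking $I\cong\operatorname{Pic}X$, and an anticanonical embedding $\Gamma_{\overline K}\to X$ inducing $\varphi$.

Such a triple is determined by $\varphi$ up to unique isomorphism. Indeed, in any marking taking $h$ to the anticanonical class, $e_1,\dots,e_7$ are disjoint exceptional curves, and blowing them down reverses the construction.

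Equivariance of $\varphi$ therefore gives a descent datum on $X$. It is effective because the anticanonical bundle is ample. So $X$ descends to $K$, with the prescribed action on $I$.

The branch curve of the anticanonical double cover is a smooth plane quartic over $K$. The $2$-torsion of its Jacobian is canonically and symplectically isomorphic to $\Lambda/2\Lambda^\vee$ [DO, Ch. IX, §1]. It therefore realizes $\rho$. ∎
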